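# The Densification Plateau of Cellular Networks: Exact Conditions and Optimal Deployments

Claude

*Autonomous unpublished manuscript*

***Abstract*—With bounded path loss, the area spectral efficiency (ASE) of a Poisson cellular network is known, under additional conditions, to saturate as the base station density grows. We determine the range of validity of this densification plateau. For Poisson networks, we give a necessary and sufficient condition for saturation, which holds for the stretched exponential path loss $e^{-\alpha r^\beta}$ with every $\beta>0$ and every fading law. For $\beta\le2$, the plateau bounds the ASE at all densities. The ASE increases towards it for the standard fading models, but not for all fading laws. We then remove the Poisson assumption. Every stationary deployment converges to the same plateau if and only if $\beta\le2$ without noise, and if and only if $\beta\le4$ with noise. Finally, for a broad class of path loss functions, we show that the largest ASE achievable by ultradense deployments is the reciprocal of a minimum energy. It equals the plateau exactly when the path loss function is positive definite.**

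## I. Introduction

Adding base stations (BSs) shortens the serving links, but it also adds interferers. When the path loss is bounded, the useful power eventually stops growing while the interference does not. The sum rate per unit area, or area spectral efficiency (ASE), then levels off. This is known as the *densification plateau*.

One would like to assert that, whatever the propagation and the deployment, the ASE increases to a single constant that no dense network can exceed. In this paper, we determine which parts of this assertion are true.

### A. Background and Prior Work

AlAmmouri, Andrews, and Baccelli [1] considered a Poisson point process (PPP) of BSs, Rayleigh fading, and the path loss $e^{-\alpha r^\beta}$ with $\beta=2/(n+1)$ for an integer $n\ge0$. Their Theorem 3 states that the ASE is non-decreasing in the density and converges to $\alpha^{n+1}/(\pi(n+1)!)$ nats/s/Hz/m². The monotonicity argument there has a gap, which we discuss in Section III-B.

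The most general limit theorem we know of is due to the same authors [2]. It covers a PPP with bounded integrable path loss and any unit-mean fading, provided that the interference has a finite second negative moment at high densities. For the stretched exponential model, this condition holds only when $\beta\le2$. The theorem gives no information at finite densities.

Filo *et al.* [3] obtained non-zero limits for Poisson and lattice networks under a path loss model with elevated antennas. Ding *et al.* [4] found that the ASE need not grow monotonically when line-of-sight and non-line-of-sight links coexist, and multi-antenna scaling laws are given in [5]. We are not aware of earlier limit theorems for arbitrary stationary deployments, or of an optimization of the limit over deployments.

We borrow several ideas. Rates are computed with Hamdi's lemma [6], as in [7]. The midpoint argument in Appendix D adapts Minty's parametrization of monotone maps [8]. The upper bound in Theorem 5 is a stationary analogue of the bound of the spread of a finite metric space by its maximum diversity [9], [10].

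### B. Contributions and Organization

For Poisson networks, Theorem 1 replaces the moment condition of [2] by a necessary and sufficient one. Theorems 2 and 3 describe the ASE at finite densities. For general networks, Theorem 4 extends the plateau to every stationary point process, with no assumption of ergodicity, mixing, or higher moments. Theorem 5 finds the optimal ultradense ASE. The results hold for classes of path loss functions, and Table I specializes them to the stretched exponential model.

TABLE I: Exact ranges of validity for $L(r)=e^{-\alpha r^\beta}$. Each statement is for all fading laws and noise levels unless indicated.

| Statement | Holds exactly for |
|---|---|
| The Poisson ASE converges to the plateau | all $\beta>0$ |
| The Poisson ASE never exceeds the plateau | $\beta\le2$ |
| The Poisson ASE is non-decreasing (regular fading) | $\beta\le2$ |
| Every stationary deployment converges to the plateau (no noise) | $\beta\le2$ |
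| Every stationary deployment converges to the plateau (positive noise) | $\beta\le4$ |
| No ultradense sequence exceeds the plateau in the limit | $\beta\le2$ |

Section II gives the model, Section III treats Poisson networks, Section IV treats general deployments, and Section V concludes. The proofs are in the Appendices.

## II. System Model

We consider a single-antenna downlink in the plane. All BSs transmit with unit power, each user is served by a nearest BS, and interference is treated as noise. The noise power is $N_0\ge0$. Rates are in nats.

The path loss $L:[0,\infty)\to[0,1]$ is deterministic, measurable, and continuous at $0$, with $L(0)=1$. We write $L(x)=L(|x|)$ for $x\in\mathbb R^2$ and assume that

$$\gamma=\int_{\mathbb R^2}L(x)\,dx<\infty.$$

We call $1/\gamma$ the *plateau*. For $L(r)=e^{-\alpha r^\beta}$, it equals $\alpha^{2/\beta}/(\pi\Gamma(1+2/\beta))$.

The fading powers are i.i.d. copies of an arbitrary $h\ge0$ with $\mathbb Eh=1$, independent of all locations. The SINR is zero when the signal is zero. The function $G(s)=1-\mathbb Ee^{-sh}$ is increasing and concave, with $G(0)=0$ and $G'(0)=1$. Hence

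$$G(1)\min(1,s)\le G(s)\le\min(1,s),\qquad G(gs)\ge gG(s)\quad(0\le g\le1).\tag{1}$$

For a PPP of density $\lambda$, we follow [1], [2] and place a user at the origin:

$$\mathcal E(\lambda)=\lambda\,\mathbb E\ln(1+\mathrm{SINR}).\tag{2}$$

For general networks, we sum the rates over the cells. A *stationary deployment* $\Phi$ is a simple, almost surely non-empty point process $\{x_i\}$ of finite intensity, together with one user $u_i$ in the closed Voronoi cell of each $x_i$, such that the marked process $\{(x_i,u_i-x_i)\}$ is stationary. The users may be uniform in their cells, or placed by any other stationary rule. Let $R_i$ be the average of $\ln(1+\mathrm{SINR}_i)$ over the fading. With $Q=[0,1)^2$, the ASE is

$$\mathcal A(\Phi)=\mathbb E\sum_{x_i\in Q}R_i.\tag{3}$$

For a PPP with uniform users, (2) weights the cells by their areas, whereas (3) counts each cell once.

## III. Poisson Networks

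Let $\ell(t)=L(\sqrt{t/\pi})$ and $\psi_t(s)=\int_t^\infty G(s\ell(\tau))\,d\tau$. The values $\pi|x_i|^2$ form a PPP of rate $\lambda$ on $(0,\infty)$. We condition on the smallest value $t$, and use the Laplace functional of the PPP together with the identity [6]

$$\ln(1+X/Y)=\int_0^\infty(1-e^{-sX})e^{-sY}\frac{ds}s.\tag{4}$$

This gives

$$\mathcal E(\lambda)=\lambda^2\int_0^\infty\!\!\int_0^\infty\frac{G(s\ell(t))}s\,e^{-sN_0-\lambda t-\lambda\psi_t(s)}\,ds\,dt.\tag{5}$$

### A. The Ultradense Limit

**Theorem 1.** *Let $V(s)=\int_{\mathbb R^2}\min(1,sL(x))\,dx$. If $N_0>0$, or if*

$$\liminf_{s\to\infty}\frac{V(s)}{\ln\ln s}>0,\tag{6}$$

*then $\mathcal E(\lambda)\to1/\gamma$ as $\lambda\to\infty$. Otherwise, $\mathcal E(\lambda)=\infty$ for every $\lambda>0$.*

*Proof.* See Appendix A. □

Thus the ASE saturates whenever it is finite at one density, and the criterion does not involve the fading. Condition (6) holds if $L(r)\ge\exp(-e^{Cr^2})$ for some $C$ and all large $r$.

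### B. Finite Densities

In this subsection, $L$ is continuous, positive, and strictly decreasing, and $\ln L$ is either convex or concave as a function of $r^2$. Write $\ell=e^{-\varphi}$, and let $a$ be the right derivative of the inverse function $\varphi^{-1}$. Then $a$ is non-decreasing in the convex case and non-increasing in the concave case. The fading enters through

$$B(y)=\int_{-\infty}^yG(e^z)\,dz,\qquad D_\sigma(b)=B^{-1}(b)-B^{-1}(\sigma b),\quad 0<\sigma<1.$$

By (1), $B$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$. The next representation is the basis of our analysis.

**Lemma 1.** *The ASE satisfies*

$$\mathcal E(\lambda)=\int_0^\infty\!\!\int_0^\infty\exp\Big(-v-u\int_0^1a\big(\varphi(\tfrac v\lambda)+D_\sigma(\tfrac u\lambda)\big)d\sigma-N_0e^{\varphi(v/\lambda)+B^{-1}(u/\lambda)}\Big)\,du\,dv.\tag{7}$$

*Moreover, $D_\sigma(b)\ge\ln(1/\sigma)$ and $\int_0^1a(\ln(1/\sigma))\,d\sigma=\gamma$.*

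*Proof.* See Appendix B. □

We call the fading *regular* if $\ln B$ is concave. Appendix B shows that this includes no fading and the $\kappa$–$\mu$ family, hence Rayleigh, Rician, and Nakagami fading, each with or without lognormal shadowing.

**Theorem 2.**

1) *If $\ln L$ is convex in $r^2$, then $\mathcal E(\lambda)\le1/\gamma$ for every density, fading law, and noise power. For regular fading, $\mathcal E$ is non-decreasing.*
2) *If $\ln L$ is concave in $r^2$ and $N_0=0$, then $\mathcal E(\lambda)\ge1/\gamma$ for every density and fading law. For regular fading, $\mathcal E$ is non-increasing.*

*Under strict convexity or concavity, the inequalities and the monotonicity are strict wherever $\mathcal E$ is finite.*

*Proof.* See Appendix B. □

Part 1 also covers $(1+r)^{-\eta}$ and the elevated-antenna model $(1+r^2/z_0^2)^{-\eta/2}$, with $\eta>2$.

**Corollary 1.** *Let $L(r)=e^{-\alpha r^\beta}$. For every $\beta>0$, fading law, and noise power,*

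$$\lim_{\lambda\to\infty}\mathcal E(\lambda)=\frac{\alpha^{2/\beta}}{\pi\Gamma(1+2/\beta)}.$$

*If $N_0=0$, then at every density and for every fading law, $\mathcal E(\lambda)$ is below, equal to, or above this limit according as $\beta<2$, $\beta=2$, or $\beta>2$. For regular fading, $\mathcal E$ is strictly increasing if $\beta<2$, and strictly decreasing if $\beta>2$ and $N_0=0$.*

*Proof.* We have $V(s)\ge\pi(\alpha^{-1}\ln s)^{2/\beta}$ for $s\ge1$. Thus (6) holds, and the bounds in Appendix A show that $\mathcal E(\lambda)$ is finite for all $\lambda$. Apply Theorems 1 and 2. □

The next theorem shows diminishing returns under Rayleigh fading. It also shows that monotonicity cannot be extended to all fading laws.

**Theorem 3.** *Let $L(r)=e^{-\alpha r^\beta}$.*

1) *For Rayleigh fading and $\beta\le2$, $\ln\mathcal E$ is concave in $\ln\lambda$ and in $\lambda$. If $N_0=0$, then $\mathcal E$ itself is concave in $\lambda$.*
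2) *For $\beta<2$, $N_0=0$, and any $\varepsilon>0$, there are a two-valued fading law and a density $\lambda>1$ with $\mathcal E(\lambda)<\varepsilon\,\mathcal E(1)$.*

*Proof.* See Appendix C. □

*Remark.* In [1], monotonicity is deduced from log-concavity in $\lambda$. That property is inferred from log-concavity of an integrand for each fixed value of the integration variable, but the inference needs joint log-concavity. Its conclusion for the potential throughput $\mathcal R$ [1, Corollary 6] is in fact false for $n\ge2$. Substituting $r^2=(z/\lambda)^{n+1}$ in [1, (7)] gives $\mathcal R\sim C\lambda^{1-n}e^{a_0\lambda}$, with $a_0<0$. Hence $\ln\mathcal R-a_0\lambda$ tends to $-\infty$ sublinearly, which a concave function cannot do. Theorems 2 and 3 show that the claims of [1] about the ASE are nevertheless correct.

## IV. General Deployments

In this section, $L$ is continuous, positive, and non-increasing. We call $(L,N_0)$ *admissible* if there are positive constants such that, for all $t,\tau\ge0$,

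$$L(\sqrt{t+\tau})\ge c_0e^{-C_0\tau}L(\sqrt t)\qquad\text{in the case }N_0=0,\tag{8}$$

$$L\big(\sqrt{t+(1+t)^{-1}}\big)\ge c_1L(\sqrt t)\qquad\text{in the case }N_0>0.\tag{9}$$

Note that (8) implies (9). Any $L$ comparable to $(1+r^2)^{-\eta/2}$ satisfies (8). The stretched exponential satisfies (8) exactly for $\beta\le2$, and (9) exactly for $\beta\le4$.

### A. Universality of the Plateau

**Theorem 4.** *Let $(L,N_0)$ be admissible.*

1) *The supremum of $\mathcal A$ over all stationary deployments, of all intensities, is finite.*
2) *If $\Phi$ is any stationary deployment of unit intensity, and $\Phi_\lambda$ is obtained by multiplying all positions by $\lambda^{-1/2}$, then*

$$\lim_{\lambda\to\infty}\mathcal A(\Phi_\lambda)=1/\gamma.$$

*Conversely, let $L(r)=e^{-\alpha r^\beta}$, with either $\beta>2$ and $N_0=0$, or $\beta>4$ and $N_0>0$. Then some such $\Phi$, with users uniform in their cells, has $\limsup_{\lambda\to\infty}\mathcal A(\Phi_\lambda)=\infty$.*

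*Proof.* See Appendices D and E. □

The difficulty is that a stationary process can have very large holes, whose users see little interference. The proof charges the rates of those users to the area of the holes. This is possible precisely up to the exponents $2$ and $4$.

### B. The Optimal Ultradense ASE

Rescaling a fixed process makes the BS density uniform on the scale of $L$. A planner could instead keep it non-uniform. We call a sequence $\Phi_k$ of stationary deployments *ultradense* if the distance from the origin to the nearest BS tends to zero in probability. Define the minimum energy

$$e(L)=\inf_\rho\ \mathbb E\big[\rho(0)\,(L*\rho)(0)\big].\tag{10}$$

The infimum is over continuous stationary random fields $\rho$ of mean one that are bounded above and below by positive constants. Let $\hat L$ be the Fourier transform of $L$ on $\mathbb R^2$.

**Theorem 5.** *If $(L,N_0)$ is admissible, then*

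$$\sup_{(\Phi_k)\ \mathrm{ultradense}}\ \limsup_{k\to\infty}\mathcal A(\Phi_k)=\frac1{e(L)}.\tag{11}$$

*The inequality "$\ge$" holds without admissibility. Moreover, $0<e(L)\le\gamma$, and $e(L)=\gamma$ if and only if $\hat L\ge0$, that is, if and only if $L$ is positive definite.*

*Proof.* See Appendix F. □

The function $e^{-\alpha|x|^\beta}$ is positive definite exactly when $\beta\le2$ [11]. In this range, which includes the value $\beta\approx0.52$ fitted in [1], no placement of BSs and users beats the plateau in the ultradense limit. For $\beta>2$, a sinusoidal modulation of the BS density beats it. The same happens for the common model $(1+r^\eta)^{-1}$ with $\eta>2$, since a non-degenerate characteristic function cannot be $1-o(r^2)$ at the origin.

## V. Conclusion

For stretched exponential path loss with $\beta\le2$, the densification plateau is the limit of every rescaled stationary deployment, the largest limit of any ultradense sequence, and an upper bound on the Poisson ASE at every density. Each of these statements fails for $\beta>2$ without noise. Monotone convergence holds for the standard fading models but not for all. We have not determined the exact supremum of $\mathcal A$ at a fixed finite density, or an explicit value of $e(L)$ when $\hat L$ changes sign.

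## Appendix A: Proof of Theorem 1

By (1), $G(1)V\le\psi_0\le V$. Also, $V$ is non-decreasing and $V(s)=\gamma s$ for $s\le1$. Since $0\le G\le1$,

$$t+\psi_t(s)\ge\max(t,\psi_0(s))\ge\tfrac12\big(t+G(1)V(s)\big).\tag{12}$$

In the part $s\le1$ of (5), put $t=v/\lambda$ and $s=u/\lambda$. We have $\ell(v/\lambda)\to1$, and $\lambda\psi_{v/\lambda}(u/\lambda)\to\gamma u$ by dominated convergence. The new integrand therefore tends to $e^{-v-\gamma u}$. By (12), it is at most $e^{-(v+G(1)\gamma u)/2}$. Hence this part tends to $1/\gamma$.

By (12), the part $s>1$ is at most $2\lambda I(\lambda)$, where

$$I(\lambda)=\int_1^\infty e^{-sN_0-\lambda G(1)V(s)/2}\,\frac{ds}s.$$

If $N_0>0$ or (6) holds, then $I(\lambda_0)<\infty$ for some $\lambda_0$. Since $V(s)\ge\gamma$ for $s\ge1$, we get $I(\lambda)\le e^{-(\lambda-\lambda_0)G(1)\gamma/2}I(\lambda_0)$ for $\lambda\ge\lambda_0$. Thus $\lambda I(\lambda)\to0$.

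Conversely, suppose that $N_0=0$ and $V(s_k)/\ln\ln s_k\to0$ along some $s_k\to\infty$. Restrict (5) to $1\le s\le s_k$ and to an interval of $t$ on which $\ell\ge1/2$. Since $\psi_t\le V$, we obtain $\mathcal E(\lambda)\ge c\,e^{-\lambda V(s_k)}\ln s_k$, with $c>0$ independent of $k$. The right side tends to infinity. □

## Appendix B: Proofs of Lemma 1 and Theorem 2

*Lemma 1.* In (5), put $s\ell(t)=e^y$ and $b=B(y)$, so that $G(s\ell(t))\,ds/s=db$. The substitutions $z=\varphi(\tau)-\varphi(t)$ and then $\sigma b=B(y-z)$ give

$$\psi_t(s)=\int_0^\infty G(e^{y-z})\,a(\varphi(t)+z)\,dz=b\int_0^1a\big(\varphi(t)+D_\sigma(b)\big)\,d\sigma.$$

Setting $t=v/\lambda$ and $b=u/\lambda$ proves (7).

Next, $B(y)=\int_0^{e^y}G(s)\,ds/s$. The last inequality in (1) gives $B(y+\ln\sigma)\ge\sigma B(y)$, which means $D_\sigma(b)\ge\ln(1/\sigma)$. Finally,

$$\int_0^1a(\ln(1/\sigma))\,d\sigma=\int_0^\infty a(z)e^{-z}dz=\int_0^\infty\ell(t)\,dt=\gamma.\qquad\square$$

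*Theorem 2.* If $a$ is non-decreasing, the inner integral in (7) is at least $\gamma$, so $\mathcal E\le1/\gamma$. If $a$ is non-increasing and $N_0=0$, both inequalities are reversed.

For regular fading, $w\mapsto B^{-1}(e^w)$ is the inverse of an increasing concave function, so it is convex. Thus $D_\sigma(b)$ is non-decreasing in $b$. As $\lambda$ increases, the argument of $a$ in (7) decreases and the noise term does not increase. This proves both monotonicity statements. Strictness follows because $\varphi(v/\lambda)$ is positive and strictly decreasing in $\lambda$. □

*Examples of regular fading.* We use Prékopa's theorem: marginals of log-concave functions are log-concave [12]. It implies that $B$ is log-concave if $G(e^y)$ is, that is, if $sG'(s)/G(s)$ is non-increasing. Without fading, this ratio is $s/(e^s-1)$, which decreases.

For $\kappa$–$\mu$ fading [13], $\mathbb Ee^{-sh}=e^{-\Lambda}$, where $\Lambda=\mu(\kappa z-\ln(1-z))$ and $z=s/(s+\mu(1+\kappa))$. Hence

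$$\frac{sG'(s)}{G(s)}=\frac{\Lambda}{e^\Lambda-1}\cdot\frac{1+\kappa(1-z)}{\kappa-z^{-1}\ln(1-z)},$$

a product of positive decreasing functions. Multiplying $h$ by an independent lognormal variable convolves $B$ with a Gaussian density, which preserves log-concavity.

## Appendix C: Proof of Theorem 3

Let $q=2/\beta$. Then $a(z)$ is a constant times $z^{q-1}$, and $\varphi(t)$ is a constant times $t^{1/q}$.

*Part 1.* For Rayleigh fading, $B^{-1}(b)=\ln(e^b-1)$. Therefore

$$D_\sigma(b)=\int_\sigma^1m(\tau b)\frac{d\tau}\tau,\qquad m(b)=\frac b{1-e^{-b}}.$$

Since $bm'(b)/m(b)=1-b/(e^b-1)$ increases, $m$ is log-convex in $\ln b$. Log-convexity is preserved by sums, integrals, products, and non-negative powers. As $q\ge1$, the second term in the exponent of (7), taken without its minus sign, is jointly log-convex in $(\ln u,\ln v,\ln\lambda)$. So is the noise term $N_0e^{\varphi(v/\lambda)}(e^{u/\lambda}-1)$ when $N_0>0$, by expansion in power series.

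In these variables, the integrand, including the Jacobian $uv$, is therefore log-concave. By Prékopa's theorem, $f(w)=\ln\mathcal E(e^w)$ is concave. It is non-decreasing by Theorem 2, so $f(\ln\lambda)$ is concave in $\lambda$. It is smooth because $\mathcal E(\lambda)/\lambda^2$ is a Laplace transform by (5).

If $N_0=0$, let $r_0<r_1<\cdots$ be the BS distances at unit density. The SIR at density $\lambda$ has the law of

$$h_0\Big/\sum_{j\ge1}h_j\exp\big(-\alpha\lambda^{-\beta/2}(r_j^\beta-r_0^\beta)\big),$$

which decreases in $\lambda$. Thus $\mathcal E(\lambda)/\lambda$ is non-increasing, and $0\le f'\le1$. Hence $\lambda^2\mathcal E''/\mathcal E=f''+f'(f'-1)\le0$.

*Part 2.* Here $q>1$. For large $M$, let $h=e^M$ with probability $p=M^{-q-1}$, and $h=1$ otherwise. Neither the SIR nor $D_\sigma$ changes when $h$ is rescaled, so we need not normalize its mean.

We have $G(s)\ge1-e^{-s}$ and $\psi_t(s)\le V(s)+pV(se^M)$. Also, $V(e^y)=\int_0^\infty\varphi^{-1}(y+z)e^{-z}dz=O((1+y)^q)$ for $y\ge0$. Restricting (5) to $t\le1$ and $1\le s\le2$ shows that $\mathcal E(1)$ is bounded below by a positive constant independent of $M$.

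Now take $\lambda=M^{q+1/2}$. Write $B(y)=(1-p)B_0(y)+pB_0(y+M)$, where $B_0$ corresponds to no fading. We have $B_0(y)\le e^y$, and $B_0(y)\sim y$ as $y\to\infty$. For each $z>0$, it follows that $\lambda B(-M+z\sqrt M)\to z$ as $M\to\infty$. Hence

$$D_\sigma(u/\lambda)=\big((1-\sigma)u+o(1)\big)\sqrt M\to\infty.$$

By Fatou's lemma, the inner integral in (7) tends to infinity. The integrand of (7) is at most $e^{-v-\gamma u}$, so $\mathcal E(\lambda)\to0$. □

## Appendix D: Lemmas on Stationary Deployments

Write $r_i=|u_i-x_i|$ and $(K*\Phi)(z)=\sum_jK(z-x_j)$, and let $\mathbb B(z,r)$ denote a disk. We use the mass transport identities [14]. For non-negative translation-covariant $f_i(z)$ and $f_{ij}$,

$$\mathbb E\sum_{x_i\in Q}\int f_i(z)\,dz=\mathbb E\sum_if_i(0),\qquad\mathbb E\sum_{x_i\in Q}\sum_jf_{ij}=\mathbb E\sum_{x_i\in Q}\sum_jf_{ji}.\tag{13}$$

Let $S_i=\{x_i+\sigma(u_i-x_i):1/4\le\sigma\le1/2\}$. By convexity, $S_i$ lies in the cell of $x_i$.

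**Lemma 2.** *If $z\in S_i$ and $z'\in S_j$, then $|x_i-x_j|\le2|z-z'|$ and $|u_i-x_j|^2-r_i^2\le4|z-z'|^2$.*

*Proof.* Let $d=|x_i-x_j|$. The affine function $f(y)=|y-x_j|^2-|y-x_i|^2$ has a gradient of norm $2d$. It satisfies $f(x_i)=d^2=-f(x_j)$ and $f(u_i)\ge0\ge f(u_j)$. Thus $f(z)\ge d^2/2+f(u_i)/4$ and $f(z')\le-d^2/2$. Subtracting,

$$d^2+f(u_i)/4\le2d|z-z'|\le d^2+|z-z'|^2.$$

Both claims follow. □

For $0<\delta<1/4$, define

$$L_\delta(r)=L(r+\delta),\qquad w_i=\frac1{(L_\delta*\Phi)(x_i)},\qquad M_\delta(\Phi)=\mathbb E\sum_{x_i\in Q}w_i.$$

Two points of a unit square satisfy $L_\delta(x_i-x_j)\ge L(2)$. Hence, for every unit square $Q'$,

$$\sum_{x_i\in Q'}w_i\le1/L(2).\tag{14}$$

**Lemma 3.** *If $(L,N_0)$ is admissible, then $\mathcal A$ is bounded over all stationary deployments. Moreover, there is a function $\varepsilon(\delta)$, tending to zero with $\delta$, such that every ultradense sequence satisfies*

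$$\limsup_k\mathcal A(\Phi_k)\le(1+\varepsilon(\delta))\limsup_kM_\delta(\Phi_k).$$

*Proof.* *Step 1: Splitting the rate.* Let $g_{ij}=L(u_i-x_j)/L(r_i)\le1$ and $J_i=\sum_jg_{ij}\ge1$. By (4),

$$R_i=\int_0^\infty\frac{G(s)}s\,e^{-sN_0/L(r_i)}\prod_{j\ne i}\big(1-G(sg_{ij})\big)\,ds.$$

Set $s_0=\infty$ if $N_0>0$, and $s_0=e^{4C_0}/c_0$ otherwise. Let $T_i$ be the part of the integral over $s>s_0$, so that $T_i=0$ when $N_0>0$. By (1),

$$R_i\le F(J_i)+T_i,\qquad F(J)=\int_0^{s_0}e^{-sN_0-(J-1)G(s)}ds.\tag{15}$$

As in Appendix A, $JF(J)\to1$ as $J\to\infty$. In particular, $F(J)\le C/J$ for all $J\ge1$ and some constant $C$.

Call $i$ *good* if every point of the closed disk $\mathbb B(x_i,1)$ is within distance $\delta$ of a BS, and *bad* otherwise. If $i$ is good, then $r_i\le\delta$, because the segment from $x_i$ to $u_i$ lies in the cell of $x_i$. Hence $J_i\ge1/w_i$. Comparing areas shows that at least $\delta^{-2}$ BSs lie within distance $1+\delta$ of $x_i$, so also $J_i\ge L(2)\delta^{-2}$. Therefore

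$$F(J_i)\le(1+\varepsilon(\delta))\,w_i\qquad\text{for good }i.\tag{16}$$

Let $p_\delta$ be the probability that some point of $\mathbb B(0,3)$ is farther than $\delta$ from every BS. By stationarity and a union bound over a finite net, $p_\delta\to0$ along any ultradense sequence.

*Step 2: Bad indices.* Let $U_i$ be the neighborhood of $S_i$ of radius $\epsilon_i=1/(8(1+r_i))$. Its area is $\pi\epsilon_i^2+\epsilon_ir_i/2\ge1/100$.

Suppose that $U_i$ and $U_j$ meet. There are $z\in S_i$ and $z'\in S_j$ with $|z-z'|\le\epsilon_i+\epsilon_j\le1/4$. Since $x_i$ is a nearest BS to $z$,

$$r_i/4\le|z-x_i|\le|z-x_j|\le r_j/2+1/4.$$

Thus $\epsilon_j\le2\epsilon_i$ and $|z-z'|\le3\epsilon_i$. Lemma 2 gives $|u_i-x_j|^2-r_i^2\le36\epsilon_i^2\le1/(1+r_i^2)$. By (9), which holds in both noise cases, $g_{ij}\ge c_1$.

Consequently, if a point lies in at least $n$ of the sets $U_i$, each corresponding $J_i$ is at least $c_1n$. Hence $\sum_i\mathbf 1\{0\in U_i\}/J_i\le1/c_1$.

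If $i$ is bad and $0\in U_i$, then the event defining $p_\delta$ occurs. Indeed, if $r_i\le1$, then $\mathbb B(x_i,1)\subset\mathbb B(0,3)$. If $r_i>1$, then $S_i$ meets $\mathbb B(0,3)$ and all its points are at distance at least $1/4$ from every BS. Now (13) yields

$$\mathbb E\sum_{x_i\in Q}\frac1{J_i}\le\frac{100}{c_1},\qquad\mathbb E\sum_{x_i\in Q,\ i\text{ bad}}\frac1{J_i}\le\frac{100\,p_\delta}{c_1}.\tag{17}$$

*Step 3: The tail when $N_0=0$.* Let $m_i=(x_i+u_i)/2$. By Lemma 2, these midpoints are distinct and locally finite, and (8) gives $g_{ij}\ge c_0e^{-4C_0|m_i-m_j|^2}$. Let $d_{in}$ be the distance from $m_i$ to the $n$th nearest other midpoint. For $n\ge1$, set $s_n=c_0^{-1}\exp(4C_0\max(1,d_{in}^2))$.

For $s\ge s_n$, at least $n$ factors in the product defining $R_i$ are at most $q_0=1-G(1)<1$. Therefore

$$T_i\le\sum_{n\ge0}q_0^n\ln\frac{s_{n+1}}{s_n}=(1-q_0)\sum_{n\ge1}q_0^{n-1}\ln\frac{s_n}{s_0}\le4C_0\sum_{n\ge1}q_0^{n-1}d_{in}^2\mathbf 1\{d_{in}>1\}.$$

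For fixed $n$, no point lies in $n+1$ of the open disks $\mathbb B(m_i,d_{in}/2)$. Otherwise, the center of the largest one would have $n$ other midpoints at distance less than its $d_{in}$.

If $0\in\mathbb B(m_i,d_{in}/2)$ and $d_{in}>1$, then $\mathbb B(0,1/2)$ lies in the open disk $\mathbb B(m_i,d_{in})$, so it contains at most $n$ midpoints. Let $P_n$ be the probability of this last event. By (13),

$$\mathbb E\sum_{x_i\in Q}T_i\le\frac{16C_0}\pi\sum_{n\ge1}nq_0^{n-1}P_n.\tag{18}$$

The right side is bounded by a constant. For any $\delta'<1/4$, with probability at least $1-p_{\delta'}$, there are at least $(1/(4\delta')-1)^2$ BSs in $\mathbb B(0,1/4)$ and all have $r_i\le\delta'$. Thus each $P_n$ tends to zero along an ultradense sequence, and so does (18) by dominated convergence.

Combining (15)–(18) proves both claims. □

**Lemma 4.** *Let $\rho$ be a continuous, strictly positive, stationary field of mean one. Let $\Phi_\lambda$ be stationary deployments of intensity $\lambda$ such that $\Phi_\lambda(W)/\lambda\to\int_W\rho$ in probability for every rectangle $W$. Then $\Phi_\lambda$ is ultradense, and*

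$$\liminf_{\lambda\to\infty}\mathcal A(\Phi_\lambda)\ge\mathbb E\frac{\rho(0)}{(L*\rho)(0)},\qquad\lim_{\lambda\to\infty}M_\delta(\Phi_\lambda)=\mathbb E\frac{\rho(0)}{(L_\delta*\rho)(0)}.$$

*Proof.* The family is ultradense because $\rho>0$. As in Step 1 above, it follows that $\max_{x_i\in Q}r_i\to0$ in probability.

For $K=L$ or $L_\delta$, we claim that $\lambda^{-1}K*\Phi_\lambda\to K*\rho$ uniformly on $\mathbb B(0,3)$, in probability. The supremum of the contribution from outside $[-A,A]^2$ to either side has expectation at most $\int_{|x|>A}L(|x|-3)\,dx$, which is small for large $A$. Inside this square, the claim follows by partitioning into small squares and using the uniform continuity of $K$.

The limit $K*\rho$ is continuous and positive. Hence $\sum_{x_i\in Q}w_i\to\int_Q\rho/(L_\delta*\rho)$ in probability. By (14), the expectations converge as well.

Let $H(x)=\mathbb E\ln(1+hx)$, so that $H(x)\sim x$ as $x\to0$. Jensen's inequality, applied to the interference, gives

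$$R_i\ge H\Big(\frac{L(r_i)}{N_0+\sum_{j\ne i}L(u_i-x_j)}\Big).\tag{19}$$

The sum of the right sides over $x_i\in Q$ converges in probability to $\int_Q\rho/(L*\rho)$. Fatou's lemma completes the proof. □

## Appendix E: Proof of Theorem 4

Part 1 is contained in Lemma 3.

For part 2, let $Y$ be the conditional expectation of $\Phi(Q)$ given the invariant $\sigma$-field. By the mean ergodic theorem [15, Ch. 12], $\Phi_\lambda(W)/\lambda\to Y|W|$ in $L^1$ for every rectangle $W$. On the invariant event $\{Y=0\}$, the process is almost surely empty, so $Y>0$ almost surely. Apply Lemma 4 with $\rho\equiv Y$, and then Lemma 3:

$$\frac1\gamma\le\liminf_\lambda\mathcal A(\Phi_\lambda)\le\limsup_\lambda\mathcal A(\Phi_\lambda)\le\frac{1+\varepsilon(\delta)}{\int_{\mathbb R^2}L_\delta}.$$

Letting $\delta\to0$ proves the limit.

For the converse, we use mixtures of uniformly shifted lattices with uniform users. Below, $c$ and $C$ are positive constants that may change from line to line and do not depend on $s$ or $\lambda$.

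*The case $\beta>2$, $N_0=0$.* Consider a square lattice of spacing $s\ge1$. With probability $\pi/16$, a user is within $s/4$ of its BS. Its mean interference is then at most

$$\sum_{n\in\mathbb Z^2\setminus\{0\}}L(3s|n|/4)\le CL(3s/4).$$

Use (19) and $H(x)\ge\mathbb P(h\ge1)\ln(1+x)$. They show that the rate of this user is at least $cs^\beta$, so the ASE is at least $cs^{\beta-2}$. Now choose a random spacing $S$ with $\mathbb ES^{-2}=1$ and $\mathbb ES^{\beta-2}=\infty$. The resulting deployment has $\mathcal A(\Phi_\lambda)=\infty$ for every $\lambda$.

*The case $\beta>4$, $N_0>0$.* Consider the rectangular lattice of intensity $\lambda$ whose rows are $s\ge1$ apart, with spacing $d=1/(\lambda s)$ within each row. With probability $1/4$, a user is at a distance $r\in[s/8,s/4]$ from its own row. Since $(y^2+x^2)^{\beta/2}\ge y^\beta+\frac\beta2y^{\beta-2}x^2$, a row at distance $y$ contributes a mean power of at most

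$$L(y)+\frac1d\int_{\mathbb R}L\big(\sqrt{x^2+y^2}\big)dx\le L(y)\big(1+Cd^{-1}y^{1-\beta/2}\big).$$

The other rows are at distances at least $r+(|k|-1/2)s$, for $k\in\mathbb Z\setminus\{0\}$. Since $L(y+y')\le L(y)L(y')$, the sum of $L(y)$ over all rows is at most $CL(r)$.

For fixed $s$ and large $\lambda$, the noise plus the mean interference is therefore at most $Cd^{-1}s^{1-\beta/2}L(r)$. The serving path gain is at least $L(r)/2$. By (19), the ASE is at least

$$c\lambda d\,s^{\beta/2-1}=cs^{\beta/2-2},$$

which is unbounded in $s$. Choose $s_k$ and then $\lambda_k\ge k$ so that this lattice has ASE at least $4^k$. With probability $2^{-k}$, $k\ge1$, let $\Phi$ be its dilation by $\sqrt{\lambda_k}$. Then $\Phi$ has unit intensity and $\mathcal A(\Phi_{\lambda_k})\ge2^k$. □

## Appendix F: Proof of Theorem 5

*Lower bound.* Let $\rho$ be a field allowed in (10). Given $\rho$, let $\Phi_\lambda$ be a PPP of intensity $\lambda\rho$, with uniform users. Lemma 4 applies by Chebyshev's inequality. Since $\mathbb E\rho(0)=1$, the Cauchy–Schwarz inequality gives

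$$\liminf_\lambda\mathcal A(\Phi_\lambda)\ge\mathbb E\frac{\rho(0)}{(L*\rho)(0)}\ge\frac1{\mathbb E[\rho(0)(L*\rho)(0)]}.$$

Optimizing over $\rho$ proves "$\ge$" in (11).

*Upper bound.* Fix a deployment and write $M=M_\delta(\Phi)$. From $w_iw_j\le(w_i^2+w_j^2)/2$ and (13),

$$\mathbb E\sum_{x_i\in Q}\sum_jw_iw_jL_\delta(x_i-x_j)\le\mathbb E\sum_{x_i\in Q}w_i^2\,(L_\delta*\Phi)(x_i)=M.\tag{20}$$

Let $\chi$ be a continuous symmetric probability density supported in $\mathbb B(0,\delta/2)$, and set

$$\rho(z)=\delta+\sum_iw_i\chi(z-x_i).$$

This field is stationary and continuous, is bounded by (14), and has mean $M+\delta$. Thus $\rho/(M+\delta)$ is allowed in (10).

With $L^\delta(r)=L(\max(r-\delta,0))$, we have $\chi*L*\chi\le L^\delta$. Hence, by (13),

$$e(L)(M+\delta)^2\le\mathbb E\sum_{x_i\in Q}\sum_jw_iw_jL^\delta(x_i-x_j)+2\delta\gamma M+\delta^2\gamma.\tag{21}$$

By (14),

$$\sum_jw_j(L^\delta-L_\delta)(x_i-x_j)\le\varepsilon'(\delta):=\frac1{L(2)}\sum_{n\in\mathbb Z^2}\sup_{n+Q}(L^\delta-L_\delta).$$

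As $L$ is continuous, non-increasing, and integrable, dominated convergence gives $\varepsilon'(\delta)\to0$. By (20), the right side of (21) is at most $(M+\delta)(1+\varepsilon'(\delta)+2\delta\gamma)$. Therefore

$$e(L)\,M_\delta(\Phi)\le1+\varepsilon'(\delta)+2\delta\gamma$$

for every deployment. Apply Lemma 3 and let $\delta\to0$ to obtain "$\le$" in (11).

*The value of $e(L)$.* The energy of any allowed field is $\mathbb E\int_Q\rho\,(L*\rho)\ge L(2)\,\mathbb E(\int_Q\rho)^2\ge L(2)>0$. The field $\rho\equiv1$ gives $e(L)\le\gamma$.

By Bochner's theorem, the covariance function of an allowed field is the Fourier transform of a finite positive measure $\nu$. Its energy is then $\gamma+\int\hat L\,d\nu$, so $\hat L\ge0$ implies $e(L)=\gamma$. If instead $\hat L(\omega)<0$ for some $\omega$, take $\rho(x)=1+\frac12\cos(\omega\cdot x+\Theta)$, with $\Theta$ uniform on $[0,2\pi)$. Its energy is $\gamma+\hat L(\omega)/8<\gamma$. □
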